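\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bH}{\bar{\mathsf{H}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bK}{\bar{\mathcal{K}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks
\title{Sharp thresholds for global existence in integrable nonlocal nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nonlocal reductions of the AKNS system give integrable equations whose solutions can become singular in finite time. Global existence has been known for data that are small in $L^1$, with nonoptimal or unspecified constants. In this paper the optimal constants are found. For the $PT$ symmetric and reverse space-time nonlinear Schr\"odinger (NLS) equations, and for the real and complex reverse space-time modified Korteweg-de Vries (mKdV) equations, every Schwartz initial condition with $\|q_0\|_{L^1}<1$ gives a bounded global solution. For the reverse time NLS equation the same is true when $\|q_0\|_{L^1}<\pi/2$. For each equation and each sign of the nonlinearity, there are smooth compactly supported data with norm arbitrarily close to the threshold whose solutions blow up. For the NLS equations, global existence extends to data in $L^1\cap L^2$, with no weights or derivatives.
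\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Soliton equations have infinitely many conserved quantities, and in the classical examples these keep every smooth localized wave bounded for all time. This is so for the nonlinear Schr\"odinger (NLS) equation \cite{ZS} and for the modified Korteweg-de Vries (mKdV) equation. Both are reductions of the AKNS system for two potentials $q$ and $r$, and both are solved by the inverse scattering transform (IST) \cite{AKNS}.

Ablowitz and Musslimani discovered reductions that tie $r$ to the value of $q$ at a reflected point. The $PT$ symmetric NLS equation came first \cite{AM13}, and nonlocal mKdV equations followed \cite{AM16}. In \cite{AM17} they developed the reverse space-time and reverse time families, with Lax pairs, conservation laws, the equations of the IST and one soliton solutions. The five nonlocal symmetries of the $2\times2$ AKNS problem listed there lead to the equations below. Here $\sigma=\pm1$, a star denotes complex conjugation, and $m_c$ is the threshold obtained in the present paper.
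\begin{flalign}
\label{PT}
&iq_t(x,t)=q_{xx}(x,t)-2\sigma q^2(x,t)q^*(-x,t),&\\
&\nonumber\text{\small $PT$ symmetric NLS: $m_c=1$}&\\[6pt]
\label{RST}
&iq_t(x,t)=q_{xx}(x,t)-2\sigma q^2(x,t)q(-x,-t),&\\
&\nonumber\text{\small Reverse space-time NLS: $m_c=1$}&\\[6pt]
\label{RT}
&iq_t(x,t)=q_{xx}(x,t)-2\sigma q^2(x,t)q(x,-t),&\\
&\nonumber\text{\small Reverse time NLS: $m_c=\pi/2$}&\\[6pt]
\label{CM}
&q_t(x,t)+q_{xxx}(x,t)-6\sigma q(x,t)q^*(-x,-t)q_x(x,t)=0,&\\
&\nonumber\text{\small Complex reverse space-time mKdV: $m_c=1$}&\\[6pt]
\label{RM}
&q_t(x,t)+q_{xxx}(x,t)-6\sigma q(x,t)q(-x,-t)q_x(x,t)=0,\quad q\in\R,&\\
&\nonumber\text{\small Real reverse space-time mKdV: $m_c=1$.}&
\end{flalign}

Integrability alone does not settle the Cauchy problem $q(x,0)=q_0(x)$ for these equations. Their conserved quantities have no sign, and the linear equations of the inverse problem need not be solvable. Some solitons become singular \cite{AM13,AM17}, and Genoud \cite{Genoud} observed that this happens for data arbitrarily small in $H^1$. The natural measure of size is the scale invariant norm $\|q_0\|_1$, where $\|\cdot\|_p$ is the norm of $L^p$.

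For Eq.~(\ref{PT}), Zhao and Fan \cite{ZF} proved global existence in the weighted space $H^{1,1}$ when $\|q_0\|_1<1/6$. Rybalko and Shepelsky \cite{RS23} also obtained global solutions for small data, and continued perturbed solitons past their singularities. Earlier they had shown that $\|q_0\|_1<0.817$ implies the spectral hypotheses of their long-time asymptotics \cite{RS19}. Takaoka \cite{Tak} recently weakened the decay assumption to $H^{1,s}$, $s>1/2$, for sufficiently small $L^1$ norm. Liu and Fan \cite{LF} treated Eq.~(\ref{RM}) under the condition $\|q_0\|_1(1+2e^{2\|q_0\|_1})<1$. Masaki, Segata and Uriya \cite{MSU} treated the unreduced NLS system for data small in an exponentially weighted $L^2$ space. A result of a different kind, for data with one-sided Fourier support, is given in \cite{CLW}. To our knowledge the optimal constant has not been determined for any of the five equations.

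In this paper we determine it for all of them. Unless stated otherwise, a solution is a smooth function of $t$ with values in the Schwartz class $\mathcal S$. When the equation involves $-t$, its time interval is symmetric about $0$. For each of Eqs.~(\ref{PT})--(\ref{RM}) and each sign $\sigma$ we prove the following.
\begin{enumerate}
\item[I.] {\it Global existence. If $q_0\in\mathcal S$ and $\|q_0\|_1<m_c$, there is a unique solution for all $t\in\R$, and it is bounded on $\R^2$.}
\item[II.] {\it Rough data. For Eqs.~(\ref{PT})--(\ref{RT}), if $q_0\in L^1\cap L^2$ and $\|q_0\|_1<m_c$, there is a unique solution in $C(\R;L^2)\cap L^4_{\rm loc}(\R;L^\infty)$.}
\item[III.] {\it Blowup. For every $\varepsilon>0$ there is $q_0\in C_c^\infty$ with $\|q_0\|_1<m_c+\varepsilon$ whose solution becomes unbounded in finite time. When $m_c=1$ one can take $q_0\ge0$.}
\end{enumerate}

Conditions in $L^1$ that exclude eigenvalues are well known. In particular, $\pi/2$ is the constant of Klaus and Shaw \cite{KS} for the focusing Zakharov-Shabat problem, and Dirac operators with general complex potentials are studied in \cite{CLT}. Global existence requires more, namely that the inverse problem be solvable at every $(x,t)$. The usual route is to make the reflection coefficients small enough for a Neumann series or for Zhou's vanishing lemma \cite{Zhou}. Below our thresholds, however, the reflection coefficients can be arbitrarily large. We instead turn the inverse problem into a two-point boundary value problem in a Hilbert space, whose coefficients have the same modulus as the {\it initial} potentials. Blowup is proved by adapting the Yang-Lee argument on zeros of partition functions \cite{YL} to the Fredholm determinant of the inverse problem.

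Sections \ref{pair} and \ref{IST} recall the linear pair and the IST. Statements I and II are proved in Sec.~\ref{global}. Section \ref{criterion} gives a criterion for blowup. It is applied to Eqs.~(\ref{RST}) and (\ref{RT}) in Sec.~\ref{YangLee}, and to nonnegative data for the four equations with $m_c=1$ in Sec.~\ref{comb}. Open questions are listed in Sec.~\ref{conclusion}. Two calculations of a standard type are placed in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear pair and symmetry reductions}
\label{pair}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We use the AKNS linear pair
\begin{equation}
\label{Lax}
{\bf v}_x=\mathsf X{\bf v},\qquad {\bf v}_t=\mathsf T{\bf v},\qquad
\mathsf X=\begin{pmatrix}-ik&q\\ r&ik\end{pmatrix}.
\end{equation}
The matrix $\mathsf T$ is a polynomial in $k$, written out in \cite{AKNS,AM17}. For $q=r=0$ it equals $-\frac i2\omega(k)\sigma_3$, where $\sigma_3={\rm diag}(1,-1)$. The choices $\omega=-4k^2$ and $\omega=8k^3$ give, respectively, the compatibility conditions
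\begin{align}
\label{NLSsys}
&iq_t=q_{xx}-2q^2r,&&-ir_t=r_{xx}-2qr^2,\\
\label{mKdVsys}
&q_t+q_{xxx}-6qrq_x=0,&&r_t+r_{xxx}-6qrr_x=0 .
\end{align}
Both systems are invariant under $(q,r)\mapsto(cq,r/c)$ for complex $c\neq0$.

Each of Eqs.~(\ref{PT})--(\ref{RM}) is a reduction $r=\mathcal Rq$, where $\mathcal Rq$ is one of
\[
\sigma q^*(-x,t),\qquad \sigma q(-x,-t),\qquad \sigma q(x,-t),\qquad \sigma q^*(-x,-t).
\]
The map $(q,r)\mapsto(\mathcal Rr,\mathcal Rq)$ takes solutions of the relevant system to solutions. Hence, when solutions of the system are unique, a reduction imposed at $t=0$ holds for as long as the solution exists. In the same way real data for (\ref{mKdVsys}) give real solutions. We may therefore work with the unreduced systems.

For initial data $(q_0,r_0)$ define
\begin{equation}
\label{kappa}
\kappa=\min\Big\{\max\big(\|q_0\|_1,\|r_0\|_1\big),\ \frac2\pi\int_\R\max\big(|q_0|,|r_0|\big)dx\Big\}.
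\end{equation}
We prove Statements I and II for the unreduced systems under the single condition $\kappa<1$. This covers all five equations, because every reduction has $\|r_0\|_1=\|q_0\|_1$, and the reverse time reduction has $|r_0|=|q_0|$ pointwise.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{IST: the $2\times2$ AKNS problem without symmetry}
\label{IST}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Direct scattering problem}
The facts in this subsection are classical \cite{AKNS,AS,APT}. A bar is part of a name and never means complex conjugation. For $q_0,r_0\in\mathcal S$ let $W(s,k)$ solve
\begin{equation}
\label{W}
W_s=\begin{pmatrix}0&q_0(s)e^{2iks}\\ r_0(s)e^{-2iks}&0\end{pmatrix}W,\qquad W(-\infty,k)=I,
\end{equation}
and put
\[
S(k)=W(+\infty,k)=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad
\rho=\frac ba,\qquad\bar\rho=\frac{\bar b}{\bar a},\qquad E=e^{2ikx+i\omega(k)t}.
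\]
Then $a\bar a-b\bar b=1$ and $b,\bar b\in\mathcal S$. The function $a$ is analytic in the upper half plane, equals $1+O(1/k)$ in its closure, and has bounded derivatives of all orders on $\R$. The same holds for $\bar a$ in the lower half plane.

Let $(q,r)$ be a solution with these data. Its Jost functions are defined by requiring that $(M,\bar M)E^{-\sigma_3/2}$ and $(\bar N,N)E^{-\sigma_3/2}$ solve both equations (\ref{Lax}), with $(M,\bar M)\to I$ as $x\to-\infty$ and $(\bar N,N)\to I$ as $x\to+\infty$. Write $I=(e_1,e_2)$. Then $M-e_1$ and $N-e_2$ are analytic and $O(1/k)$ in the upper half plane, $\bar M-e_2$ and $\bar N-e_1$ are so in the lower half plane, and
\begin{equation}
\label{scat}
M=a\bar N+bEN,\qquad \bar M=\bar aN+\bar bE^{-1}\bar N .
\end{equation}
Finally,
\begin{equation}
\label{kernels}
N=e_2+\int_0^\infty\cK(y)e^{iky}dy,\qquad \bar N=e_1+\int_0^\infty\bK(y)e^{-iky}dy,
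\end{equation}
where the kernels depend on $(x,t)$, decay rapidly in $y$, and satisfy
\begin{equation}
\label{boundary}
q=-2\cK_1(0),\qquad r=-2\bK_2(0),\qquad \int_x^\infty qr\,dx'=2\bK_1(0).
\end{equation}
At $t=0$ these statements involve only the data.

\subsection{Inverse scattering problem}
We need two situations.
\begin{enumerate}
\item[(A)] The functions $a,\bar a$ have no zeros in their closed half planes. We then put $\Gamma=\bar\Gamma=\R$.
\item[(B)] The data belong to $C_c^\infty$ and have any size. Then $S$ is entire, and $b,\bar b$ decay rapidly in horizontal strips. The Jost functions are entire in $k$ at $t=0$, and hence, by (\ref{Lax}), for as long as the solution exists. We let $\Gamma$ be a contour in the closed upper half plane that agrees with $\R$ outside a compact set, with $a\ne0$ on and above it. The contour $\bar\Gamma$ is chosen likewise in the lower half plane.
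\end{enumerate}
Define
\begin{equation}
\label{F}
F(y,t)=\frac1{2\pi}\int_\Gamma\rho\,e^{iky+i\omega t}dk,\qquad
\bar F(y,t)=\frac1{2\pi}\int_{\bar\Gamma}\bar\rho\,e^{-iky-i\omega t}dk .
\end{equation}
These functions are smooth. Integration by parts shows that they and their derivatives decay rapidly as $y\to+\infty$, locally uniformly in $t$. Put $F^x(y)=F(2x+y,t)$ and $\bar F^x(y)=\bar F(2x+y,t)$. Let $\sH$ and $\bH$ be the Hilbert-Schmidt operators on $L^2(0,\infty)$ with kernels $F^x(y+u)$ and $\bar F^x(y+u)$.

Divide the first relation in (\ref{scat}) by $a$, subtract $e_1$, multiply by $e^{iky}$ with $y>0$, and integrate over $\Gamma$. The left side gives zero. Treating the second relation in the same way, one obtains the Marchenko equations \cite{AKNS,AS}
\begin{equation}
\label{GLM}
\bK+\sH\cK=-F^xe_2,\qquad \cK+\bH\bK=-\bar F^xe_1 .
\end{equation}

Let $P_\pm$ be the orthogonal projections of $L^2(\R,dk)$ on the Hardy spaces $\mathcal H_\pm$ of the upper and lower half planes. The Fourier integrals in (\ref{kernels}) identify $\mathcal H_\pm$ with $L^2(0,\infty)$. In situation (A) this identification gives $\sH=P_-\rho EP_+$ and $\bH=P_+\bar\rho E^{-1}P_-$, and (\ref{GLM}) takes the form
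\begin{equation}
\label{RH}
\bar N=e_1-P_-(\rho EN),\qquad N=e_2-P_+(\bar\rho E^{-1}\bar N).
\end{equation}

\subsection{Recovery of the potentials}
The system (\ref{GLM}) is uniquely solvable exactly when
\[
D(x,t)=\det(1-\bH\sH)
\]
is nonzero. This determinant is defined for all $(x,t)$ by the data alone, and it tends to $1$ as $x\to+\infty$. Let $\langle g,h\rangle=\int_0^\infty gh\,dy$, without conjugation. Where $D\neq0$, Eqs.~(\ref{boundary}) and (\ref{GLM}) give
\begin{equation}
\label{qr}
\begin{split}
q&=2\bar F(2x,t)+2\big\langle\bar F^x,\sH(1-\bH\sH)^{-1}\bar F^x\big\rangle,\\
r&=2F(2x,t)+2\big\langle F^x,\bH(1-\sH\bH)^{-1}F^x\big\rangle .
\end{split}
\end{equation}
The operator $\partial_x(\bH\sH)$ has the rank one kernel $-2\bar F^x(y)F^x(u)$. Therefore
\[
\partial_x\log D=2\big\langle F^x,(1-\bH\sH)^{-1}\bar F^x\big\rangle=2\bK_1(0)=\int_x^\infty qr\,dx' .
\]
Integration yields the AKNS form of Dyson's formula \cite{Dyson},
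\begin{equation}
\label{tau}
D(x,t)=\exp\Big(-\int_x^\infty(x'-x)\,q(x',t)r(x',t)\,dx'\Big).
\end{equation}
At first this holds to the right of the last zero of $D(\cdot,t)$. Since the right side is continuous and never zero, there is no last zero. Thus {\it as long as a solution exists, $D$ has no real zeros and the solution is given by (\ref{qr})}. In particular, solutions are unique in situations (A) and (B).

Conversely, {\it in situation (A), if $D\ne0$ on $\R^2$, then (\ref{qr}) is a global solution with the prescribed data}. The proof, by the dressing method, is given in Sec.~\ref{dressing}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global solutions below the threshold}
\label{global}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section $\kappa<1$ and $C_\kappa=2/(1-\kappa)$. The data are in $\mathcal S$ until Sec.~\ref{rough}.

\subsection{A two-point estimate}
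Let $\Pi$ be an orthogonal projection in a Hilbert space $\mathcal E$. For integrable $g:\R\to\mathcal E$ put
\[
(G_\Pi g)(s)=\int_{-\infty}^s\Pi g\,ds'-\int_s^\infty(1-\Pi)g\,ds' .
\]
Every function $u$ with integrable derivative satisfies
\begin{equation}
\label{rep}
u=\Pi u(-\infty)+(1-\Pi)u(+\infty)+G_\Pi u_s .
\end{equation}
The operator $G_\Pi$ obeys two bounds that do not depend on $\Pi$. The first is immediate:
\begin{equation}
\label{G1}
\sup_s\|G_\Pi g\|\le\int_\R\|g\|\,ds .
\end{equation}
For the second, let $w\ge0$ have integral $\ell$, and write $|g|_w^2=\int w\|g\|^2ds$. Then
\begin{equation}
\label{G2}
|G_\Pi(wg)|_w\le\frac{2\ell}\pi\,|g|_w .
\end{equation}
Indeed, integration from one endpoint has norm $2\ell/\pi$ on $L^2(0,\ell)$, by Wirtinger's inequality. After the substitution $\xi=\int_{-\infty}^sw$, this bounds the two terms of $G_\Pi(wg)$ by $\frac{2\ell}\pi|\Pi g|_w$ and $\frac{2\ell}\pi|(1-\Pi)g|_w$. The two terms are orthogonal for each $s$, so their squares add, and (\ref{G2}) follows.

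Now let $\Pi_1,\Pi_2$ be orthogonal projections, and let bounded functions $u_1,u_2$ satisfy
\[
u_j=h_j+G_{\Pi_j}g_j,\qquad \|g_1\|\le|q_0|\,\|u_2\|,\qquad\|g_2\|\le|r_0|\,\|u_1\|
\]
for every $s$, or the same with $q_0$ and $r_0$ interchanged. We claim that
\begin{equation}
\label{twopoint}
\sup_{j,s}\|u_j(s)\|\le C_\kappa\sup_{j,s}\|h_j(s)\| .
\end{equation}
Call the two suprema $u$ and $h$. If $\kappa$ equals the first entry in (\ref{kappa}), then (\ref{G1}) gives $u\le h+\kappa u$. Otherwise take $w=\max(|q_0|,|r_0|)$, so that $\ell=\pi\kappa/2$. By (\ref{G2}), $\max_j|u_j|_w\le\sqrt\ell\,h/(1-\kappa)$. Then (\ref{G1}) and the Cauchy-Schwarz inequality give $u\le h+\ell h/(1-\kappa)\le C_\kappa h$. This proves (\ref{twopoint}).

\subsection{Bounds on the scattering data}
Let $k$ be real and $\mathcal E=\C$. Apply (\ref{rep}) and (\ref{twopoint}) to the first column $(W_{11},W_{21})$ of $W$, which runs from $(1,0)$ to $(a,b)$. The choice $\Pi_1=\Pi_2=1$ gives $|a|\le C_\kappa$. The choice $\Pi_1=0$, $\Pi_2=1$ gives $1\le C_\kappa|a|$. The second column is treated in the same way, so that
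\begin{equation}
\label{abound}
C_\kappa^{-1}\le|a(k)|,\ |\bar a(k)|\le C_\kappa,\qquad k\in\R .
\end{equation}
These bounds hold for all the data $\mu(q_0,r_0)$ with $0\le\mu\le1$. Hence $a$ and $\bar a$ have winding number zero along $\R$, and by the argument principle we are in situation (A).

Next take $\mathcal E=L^2(\R,dk)$, $\Pi_1=\Pi_2=1$ and $(u_1,u_2)=(W_{11}-1,W_{21})$. These functions are $O(1/k)$ uniformly in $s$. Here $h_1=0$ and $h_2=\int_{-\infty}^sr_0e^{-2iks'}ds'$, whose norm is at most $\sqrt\pi\|r_0\|_2$. Thus (\ref{twopoint}) bounds $\|b\|_2$, and $\|\bar b\|_2$ is bounded likewise. With (\ref{abound}) we get
\begin{equation}
\label{rhobound}
\|\rho\|_2\le\sqrt\pi\,C_\kappa^2\|r_0\|_2,\qquad\|\bar\rho\|_2\le\sqrt\pi\,C_\kappa^2\|q_0\|_2 .
\end{equation}

\subsection{Solvability of the inverse problem}
This is the main step. Fix real $x$ and $t$, and take any $\bar n\in\mathcal H_-$ and $n\in\mathcal H_+$. Define two functions of $s$, with values in $L^2(\R,dk)$, by the row identity
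\begin{equation}
\label{lift}
(u_1,\ Eu_2)=(\bar n,\ En)\,S(k)\,W(s,k)^{-1}.
\end{equation}
By (\ref{W}),
\[
\partial_su_1=-r_0(s)e^{-2iks}E\,u_2,\qquad\partial_su_2=-q_0(s)e^{2iks}E^{-1}u_1 .
\]
The variables $x$ and $t$ enter only through $E$, and $|E|=1$. Hence $\|\partial_su_1\|=|r_0|\,\|u_2\|$ and $\|\partial_su_2\|=|q_0|\,\|u_1\|$. The end values are
\begin{align*}
u_1(+\infty)&=\bar n,& u_1(-\infty)&=a(\bar n+\rho En),\\
u_2(+\infty)&=n,& u_2(-\infty)&=\bar a(n+\bar\rho E^{-1}\bar n).
\end{align*}
Use (\ref{rep}) with $\Pi_1=P_-$ and $\Pi_2=P_+$. The contributions from $+\infty$ vanish. Since $a\mathcal H_+\subset\mathcal H_+$ and $\bar a\mathcal H_-\subset\mathcal H_-$, those from $-\infty$ are
\[
h_1=P_-\big[a(\bar n+\sH n)\big],\qquad h_2=P_+\big[\bar a(n+\bH\bar n)\big].
\]
Now (\ref{twopoint}) and (\ref{abound}) give
\begin{equation}
\label{key}
\max\big(\|\bar n\|,\|n\|\big)\le C_\kappa^2\max\big(\|\bar n+\sH n\|,\ \|n+\bH\bar n\|\big).
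\end{equation}

The operator on the left side of (\ref{GLM}) is the identity plus a compact operator, and by (\ref{key}) it is injective. It is therefore invertible, and $D\ne0$ on $\R^2$. Moreover, each block of the inverse has norm at most $C_\kappa^2$. In particular,
\begin{equation}
\label{inverse}
\|(1-\bH\sH)^{-1}\|,\ \ \|\sH(1-\bH\sH)^{-1}\|,\ \ \|\bH(1-\sH\bH)^{-1}\|\ \le C_\kappa^2 .
\end{equation}
By Sec.~\ref{IST} there is a unique global solution. Since $2\pi\|F(\cdot,t)\|_2^2=\|\rho\|_2^2$, and likewise for $\bar F$, Eqs.~(\ref{qr}), (\ref{rhobound}) and (\ref{inverse}) give
\begin{equation}
\label{pointwise}
|q(x,t)-2\bar F(2x,t)|\le C_\kappa^6\|q_0\|_2^2,\qquad|r(x,t)-2F(2x,t)|\le C_\kappa^6\|r_0\|_2^2
\end{equation}
for all $x$ and $t$. The functions $F,\bar F$ are bounded because $\rho,\bar\rho\in L^1$. This proves Statement I.

Two remarks follow from the proof.
\begin{itemize}
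\item By the invariance $(q,r)\mapsto(cq,r/c)$, the unreduced systems have global solutions whenever $\|q_0\|_1\|r_0\|_1<1$.
\item Only the fact that $\omega$ is a real polynomial was used. The result thus holds for every flow of the AKNS hierarchy with such a dispersion relation.
\end{itemize}

\subsection{Data in $L^1\cap L^2$}
\label{rough}
For the NLS system, $F(2x,t)$ and $\bar F(2x,t)$ solve free Schr\"odinger equations. The Strichartz estimate bounds their norms in $L^4_tL^\infty_x$ by constant multiples of $\|\rho\|_2$ and $\|\bar\rho\|_2$. By (\ref{rhobound}) and (\ref{pointwise}), $\int_{-T}^T\|qr\|_\infty dt$ is then bounded in terms of $T$, $\kappa$ and the $L^2$ norms of the data. From (\ref{NLSsys}),
\[
\Big|\frac d{dt}\big(\|q\|_2^2+\|r\|_2^2\big)\Big|\le4\|qr\|_\infty\big(\|q\|_2^2+\|r\|_2^2\big).
\]
So the $L^2$ norms on $[-T,T]$ are bounded in terms of the same quantities.

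The contraction argument of Tsutsumi \cite{Tsu} uses only the Strichartz and H\"older inequalities, and applies unchanged to (\ref{NLSsys}). For $L^2$ data it gives a unique local solution in $C_tL^2_x\cap L^4_tL^\infty_x$, with Lipschitz dependence on the data, on a time interval determined by their $L^2$ norms. Approximate given data with $\kappa<1$ by Schwartz data in $L^1\cap L^2$. The approximating solutions have uniformly bounded $L^2$ norms on $[-T,T]$, so finitely many applications of the local theory show that they converge there to a solution. This proves Statement II.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A criterion for blowup}
\label{criterion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $q_0,r_0\in C_c^\infty$, and consider the data $\lambda(q_0,r_0)$ with $\lambda\in\C$. For bounded $\lambda$ the contours in (\ref{F}) can be kept fixed. Hence, with $q,r$ defined by (\ref{qr}), the functions $D$, $Dq$ and $Dr$ are smooth in $(x,t,\lambda)$ and entire in $\lambda$. For small $\lambda$ we have $\kappa<1$, so the evolution equations hold, and by (\ref{tau}) so does
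\begin{equation}
\label{tau2}
\partial_x^2\log D=-qr .
\end{equation}
By analytic continuation these identities hold for all $\lambda$, wherever $D\ne0$.

The system (\ref{NLSsys}) is invariant under $x\mapsto-x$, and (\ref{mKdVsys}) under $(x,t)\mapsto(-x,-t)$. Reflecting the data, applying (\ref{qr}) and reflecting back gives a second formula, with a determinant $D^\sharp$. The first formula decays rapidly as $x\to+\infty$, and the second as $x\to-\infty$. They agree for small $\lambda$, and hence wherever $DD^\sharp\ne0$.

Put $\lambda=1$, and suppose that $D$ and $D^\sharp$ have no real zeros at time $T$. For $t$ near $T$ we then have $D\ne0$ on $x\ge-1$ and $D^\sharp\ne0$ on $x\le1$, so the two formulas together define a solution. By (\ref{tau}) this applies to $T=0$ and gives a local solution with the prescribed data.

Suppose next that the solution exists on $[0,T)$ and that $qr$ is bounded there. Choose $x_1$ so that $|D-1|+|D_x|\le1/2$ for $x\ge x_1$ and $0\le t\le T$. Integrating (\ref{tau2}) twice from $x_1$ shows that, for each $x$, $D(x,t)$ stays away from zero as $t\to T$. The same is true of $D^\sharp$, so the solution continues past $T$. Negative times are treated alike. On the other hand, by (\ref{tau}) a solution cannot reach a time at which $D$ has a real zero. We conclude:

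\medskip
\noindent{\it If the data are in $C_c^\infty$ and $D(x,t)=0$ at some real $(x,t)$, then the solution becomes unbounded in finite time.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Blowup: reverse space-time and reverse time NLS equations}
\label{YangLee}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Fix $f\in C_c^\infty(0,1)$ with $f\ge0$ and $\int f=1$, and write $\hat f(k)=\int f(s)e^{2iks}ds$. In this section $\omega=-4k^2$ and $q_0=\lambda f$ with $\lambda\in\C$, so that $\|q_0\|_1=|\lambda|$. The two reductions involve no complex conjugation, so $D=D(x,t;\lambda)$ is entire in $\lambda$. It suffices to take $\sigma=-1$, because $(q,r)\mapsto(iq,-ir)$ changes the sign of $\sigma$ and leaves $D$ unchanged.

We first show that at $\lambda=m_c$ the only zero of $a$ with $\Im k\ge0$ is $k=0$, and that $a_k\neq0$ and $a_\lambda\ne0$ there.

\subsection{Reverse space-time symmetry: $r_0(x)=\sigma q_0(-x)$}
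For any $q_0$ supported in $x>0$, the support of $r_0$ lies to the left of that of $q_0$. Then $S$ is a product of two triangular matrices, and
\begin{equation}
\label{separated}
\bar b=\hat q_0,\qquad b=\sigma\hat q_0,\qquad\bar a=1,\qquad a=1+\sigma\hat q_0^{\,2}.
\end{equation}
In the present case $a=1-\lambda^2\hat f^2$. We have $\hat f(0)=1$, $\hat f'(0)\neq0$, and $|\hat f|<1$ elsewhere in the closed upper half plane. The claim follows, with $m_c=1$. Note that $\rho(0)=-\lambda/(1-\lambda^2)$ is unbounded as $\lambda\uparrow1$.

\subsection{Reverse time symmetry: $r_0(x)=\sigma q_0(x)$}
Here (\ref{W}) gives $\bar a(k)=a(-k)$ and $a(0)=\cos\lambda$. Let $\lambda=\pi/2$. By Sec.~\ref{global} and Hurwitz's theorem, $a$ has no zeros with $\Im k>0$.

For real $k$, the first column of $W$ traces a curve on the unit sphere of $\C^2$, with arclength $\vartheta(s)=\frac\pi2\int_{-\infty}^sf$. If $a(k)=0$, this curve of length $\pi/2$ joins the orthogonal vectors $(1,0)$ and $(0,b)$. It is then the geodesic $(\cos\vartheta,b\sin\vartheta)$. Substitution in (\ref{W}) gives $e^{-2iks}=-b$ wherever $f(s)>0$, so $k=0$.

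At $k=0$ the matrix $W$ is the rotation through the angle $\vartheta$. Clearly $a_\lambda=-1$, and variation of constants gives
\[
a_k=2i\int_\R s\,\vartheta'\cos2\vartheta\,ds=-i\int_\R\sin2\vartheta\,ds\ne0 .
\]

\subsection{Growth of the determinant}
In both cases the implicit function theorem and compactness give a small disk $\mathcal B$ centered at $m_c$ and a univalent function $k_1(\lambda)$, defined near its closure, with the following properties. The point $k_1(\lambda)$ is a simple zero of $a$, $k_1(m_c)=0$, and
\begin{equation}
\label{alower}
|a(k)|\ge c\,\frac{|k-k_1(\lambda)|}{1+|k|},\qquad\Im k\ge0,\quad\lambda\in\mathcal B .
\end{equation}
Let $\Omega=\{|\lambda|<m_c\}\cup\mathcal B$. We show that
\begin{equation}
\label{growth}
\log|D(0,t;\lambda)|\le Ct,\qquad t\ge1,
\end{equation}
locally uniformly in $\Omega$.

For $\Im k>0$, the kernel $e^{ik(y+u)}$ defines a rank one operator on $L^2(0,\infty)$ of norm $1/(2\Im k)$. Hence, for a contour $\gamma$ in the upper half plane, the operator with kernel $\frac1{2\pi}\int_\gamma gE\,e^{ik(y+u)}dk$ has trace norm at most
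\begin{equation}
\label{trace}
\frac1{4\pi}\int_\gamma\frac{|gE|}{\Im k}\,|dk| .
\end{equation}
Move $\Gamma$ to the curve $\gamma_t$ given by $\Im k=t^{-1}(1+|\Re k|)^{-1}$. On this curve $|E|\le e^8$ when $x=0$. Move $\bar\Gamma$ to the mirror image of $\gamma_t$. For almost every $\lambda\in\mathcal B$ no pole lies on the new contours, and we obtain
\[
\mathsf Z=\begin{pmatrix}0&\sH\\ \bH&0\end{pmatrix}=\mathsf Z_0+\mathsf Z_1 .
\]
Here $\mathsf Z_1$ comes from the residues at $\pm k_1$, if these are crossed. It has rank at most two and norm at most $Cte^{Ct}$. By (\ref{alower}), (\ref{trace}) and the decay of $b$ and $\bar b$,
\[
\|\mathsf Z_0\|_{\rm tr}\le Ct\,\beta_t(\lambda),\qquad
\beta_t(\lambda)=1+\int_{\gamma_t}\frac{|dk|}{(1+|k|)^2\,|k-k_1(\lambda)|}.
\]
The singular values satisfy $s_{j+2}(\mathsf Z)\le s_j(\mathsf Z_0)$, and $|D|=|\det(1+\mathsf Z)|\le\prod_j(1+s_j(\mathsf Z))$; see \cite{Simon}. Thus
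\[
\log|D|\le2\log(1+\|\mathsf Z\|)+\|\mathsf Z_0\|_{\rm tr}\le Ct\,\beta_t(\lambda).
\]
Since $k_1$ is univalent, the area integral of $\beta_t$ over $\mathcal B$ is bounded uniformly in $t$. As $\log|D|$ is subharmonic in $\lambda$, (\ref{growth}) follows on compact subsets of $\mathcal B$. On compact subsets of $|\lambda|<m_c$ the functions $a,\bar a$ are bounded away from zero, and (\ref{trace}) gives (\ref{growth}) directly.

\subsection{Zeros of the determinant}
For small $\lambda$ there is a limit formula of Szeg\H o-Kac type \cite{Kac}, proved in Sec.~\ref{szego}:
\begin{equation}
\label{limit}
\lim_{t\to+\infty}\frac1t\log D(0,t;\lambda)=L(\lambda)\equiv-\frac4\pi\int_0^\infty k\log(a\bar a)\,dk .
\end{equation}
The integral is analytic for $|\lambda|<m_c$, because $a\bar a=1+b\bar b$ does not vanish there.

However, $L$ is singular at $m_c$. Near $k=0$ the function $\partial_\lambda\log a$ equals $-k_1'/(k-k_1)$ plus an analytic function, and
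\[
\int_0^\delta\frac{k\,dk}{k-k_1}=\delta+k_1\log(\delta-k_1)-k_1\log(-k_1).
\]
So, up to a function analytic at $m_c$, the factor $a$ contributes $-\frac4\pi k_1k_1'\log(-k_1)$ to $L'$. In the reverse time case the factor $\bar a$ contributes $-\frac4\pi k_1k_1'\log k_1$ as well. In either case $L''$ is a nonzero multiple of $\log(m_c-\lambda)$ plus a bounded term as $\lambda\uparrow m_c$.

Suppose that $D(0,t;\cdot)$ had no zero in $\mathcal B$ along a sequence $t\to+\infty$. By Sec.~\ref{global} it would have none in the simply connected domain $\Omega$. The functions $t^{-1}\log D(0,t;\cdot)$ would then be analytic in $\Omega$ and zero at $\lambda=0$, with real parts locally bounded above by (\ref{growth}). By the Borel-Carath\'eodory inequality and Montel's theorem, a subsequence would converge in $\Omega$. By (\ref{limit}) its limit would continue $L$ analytically through $m_c$, which is impossible.

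Hence {\it for every sufficiently large $t$, the function $D(0,t;\cdot)$ has a zero in $\mathcal B$}. The disk $\mathcal B$ can be taken arbitrarily small. By Sec.~\ref{criterion}, the thresholds for Eqs.~(\ref{RST}) and (\ref{RT}) are sharp.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Blowup: $PT$ symmetric NLS and nonlocal mKdV equations}
\label{comb}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The remaining reductions do not allow both potentials to be multiplied by the same complex number. We get around this by storing the phase of that number in a rapid oscillation of a real initial condition. For real $q_0$, Eqs.~(\ref{PT}), (\ref{RST}), (\ref{CM}) and (\ref{RM}) all correspond to $r_0(x)=\sigma q_0(-x)$.

\subsection{A simple zero}
Fix $\sigma$ and an integer $J\ge3$. Let $d(x,t;z)$ be the determinant of the NLS system for the data $(zf(x),\sigma zf(-x))$. By Sec.~\ref{YangLee} it has a zero with
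\begin{equation}
\label{range}
x\in\R,\qquad t>0,\qquad0<|z|<\frac{J-1}{J-2}.
\end{equation}
We need such a zero that is simple in $z$. It is obtained from the leading order balance of the Painlev\'e test \cite{WTC}.

Start from any zero in the range (\ref{range}). Keeping $t$ and $z$ fixed, take $x$ as large as possible; this can be done because $d\to1$ as $x\to+\infty$. For $(x,t)$ in a small square around this point, the number of zeros in a small $z$ disk, counted with multiplicity, is constant. Their power sums are smooth, being contour integrals. The number of distinct zeros is bounded and lower semicontinuous, so it is locally constant on a dense open part of the square. There each zero is a smooth function $\Lambda(x,t)$ of constant multiplicity. If all these functions had $\Lambda_x=0$, the power sums would be independent of $x$ throughout the square, contrary to the choice of $x$.

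So on some open set there is a zero $\Lambda$, of multiplicity $p\ge1$, with $\Lambda_x\ne0$. By (\ref{tau2}),
\[
qr=p\Lambda_x^2(z-\Lambda)^{-2}+\cdots .
\]
On a smaller open set, the Laurent series of $q$ and $r$ in $z-\Lambda$ begin with nonzero terms of orders $-j$ and $-l$, where $j+l=2$. The most singular terms in (\ref{NLSsys}) give $j(j+1)=2p=l(l+1)$. Hence $j=l=1$ and $p=1$.

We denote a simple zero in the range (\ref{range}) by $(x_*,t_*,z_*)$. Write $d(x_*,t_*;z)=\det(1-\mathsf B(z))$, where $\mathsf B$ is the corresponding operator $\bH\sH$. The kernel of $1-\mathsf B(z_*)$ has dimension one. So there are $\varphi,\psi\in L^2(0,\infty)$ such that
\[
1-\tilde{\mathsf B}(z)\equiv1-\mathsf B(z)+\varphi\langle\psi,\cdot\rangle
\]
is invertible on a small closed disk $\mathbb D$ centered at $z_*$. We take $\mathbb D$ within the range (\ref{range}), and so small that $z_*$ is the only zero in $\mathbb D$ of
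\begin{equation}
\label{Delta}
\Delta(z)=1-\big\langle\psi,(1-\tilde{\mathsf B})^{-1}\varphi\big\rangle=\frac{\det(1-\mathsf B)}{\det(1-\tilde{\mathsf B})}.
\end{equation}

\subsection{Oscillating nonnegative data}
For $z\in\mathbb D$ and large $K$ put
\begin{equation}
\label{data}
q_0(x)=f(x)\sum_{|n|<J}z_ne^{-2inKx},\qquad z_n=\frac{J-|n|}{J-1}\,|z|\,e^{in\arg z},
\end{equation}
and $r_0(x)=\sigma q_0(-x)$. The sum is a positive multiple of a translated Fej\'er kernel, so $q_0\ge0$. All limits below are taken as $K\to\infty$ and are uniform in $z\in\mathbb D$. We have $z_1=z$, $|z_n|<1$ for $|n|\ge2$, and
\begin{equation}
\label{mass}
\|q_0\|_1\to z_0<\frac J{J-2}.
\end{equation}

The harmonics in (\ref{data}) travel at different group velocities, and we follow the one with $n=1$. Set
\begin{align*}
\text{NLS:}\quad&t=t_*,&&\ell_n=8nKt_*,&&\omega_n(\xi)=-4t_*\xi^2,\\
\text{mKdV:}\quad&t=-\frac{t_*}{6K},&&\ell_n=4n^2Kt_*,&&\omega_n(\xi)=-4nt_*\xi^2-\frac{4t_*}{3K}\xi^3,
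\end{align*}
and in both cases $x=x_*+\ell_1/2$. Then, with real constants $\theta_n$,
\begin{equation}
\label{phase}
E(nK+\xi)=\exp i\big[\theta_n+(2x_*+\ell_1-\ell_n)\xi+\omega_n(\xi)\big].
\end{equation}
We show that for large $K$ there is $z\in\mathbb D$ for which $1-\bH\sH$ is singular at this $(x,t)$.

Let $\sH_n,\bH_n$ be the operators, at the same $(x,t)$, that belong to the single harmonic
\[
\big(z_nf(x)e^{-2inKx},\ \sigma z_nf(-x)e^{2inKx}\big).
\]
Put $\zeta_n=z_n\hat f(k-nK)$ and $\varrho(\zeta)=\sigma\zeta/(1+\sigma\zeta^2)$. By (\ref{separated}), the harmonic has reflection coefficients $\varrho(\zeta_n)$ and $\zeta_n$, while the full data have $\rho=\varrho(\sum\zeta_n)$ and $\bar\rho=\sum\zeta_n$. Thus $\bH=\sum\bH_n$.

To treat $\sH$, note that $\hat f$ decays rapidly in the closed upper half plane. Let $\Gamma$ be the real axis, indented by upper semicircles of a fixed large radius around $0$ and $\pm K$. On and above $\Gamma$, each $|\zeta_n|$ and $|\sum\zeta_n|$ stay below a constant less than one. At each point, all but one of the $\zeta_n$ are $O((K+|k|)^{-j})$ for every $j$. So $\rho-\sum\varrho(\zeta_n)$ has this size as well. Raise the straight parts of $\Gamma$ to the height $(K+|\Re k|)^{-2}$. Then $E$ is bounded on the straight parts. By (\ref{phase}) it is also bounded on the semicircles, because $\ell_n\le\ell_1$ for $|n|\le1$. Now (\ref{trace}) gives $\sH=\sum\sH_n+o(1)$ in operator norm.

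By (\ref{phase}), $\sH_n$ has the kernel $e^{i\theta_n+inK(y+u)}g_n(y+u)$, where
\[
g_n(y)=\frac1{2\pi}\int\varrho\big(z_n\hat f(\xi)\big)\,e^{i(y+2x_*+\ell_1-\ell_n)\xi+i\omega_n(\xi)}d\xi .
\]
The contour is the real axis for $|n|\ge2$, and has one semicircle for $|n|\le1$. Likewise $\bH_n$ has a kernel $e^{-i\theta_n-inK(y+u)}\bar g_n(y+u)$. Integration by parts in $\xi$ shows that $g_n$, $\bar g_n$ and their first derivatives are uniformly bounded in $L^1\cap L^2(0,\infty)$. Recall that a kernel $g(y+u)$ defines an operator of norm at most $\|g\|_1$. Put $B_n=\bH_n\sH_n$, and let $U$ be multiplication by $e^{iKy}$. We obtain four facts.
\begin{enumerate}
\item If $\ell_n<\ell_1$, then $g_n\to0$ in $L^1(0,\infty)$, so $B_n=o(1)$. This applies to $n=0$, and for NLS also to $n=-1$.
\item If $n\ne n'$, the kernels of $\bH_n\sH_{n'}$ and $\sH_{n'}\bH_n$ are integrals over $u>0$ containing the factor $e^{i(n'-n)Ku}$. One integration by parts shows that both operators are $O(1/K)$. Hence $\bH\sH=\sum B_n+o(1)$ and $B_nB_{n'}=o(1)$.
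\item If $|n|\ge2$, the harmonic has $\kappa\le|z_n|<1$. By (\ref{inverse}), $(1-B_n)^{-1}$ is uniformly bounded.
\item Since $\omega_1(\xi)\to-4t_*\xi^2$, we have $B_1=U^{-1}\mathsf B(z)U+o(1)$.
\end{enumerate}
By facts 2 and 3, the operator $1-\sum_{|n|\ge2}B_n=\prod_{|n|\ge2}(1-B_n)+o(1)$ has a uniformly bounded inverse. Using facts 1 and 2 we arrive at
\begin{equation}
\label{A}
A\equiv(1-\bH\sH)\Big(1-\sum_{|n|\ge2}B_n\Big)^{-1}=1-B_1-B_{-1}+o(1).
\end{equation}
The operator $A$ is continuous in $z$, and it is singular exactly when $D(x,t)=0$. Put $\varphi_1=U^{-1}\varphi$ and $\psi_1=U\psi$.

\subsection{The NLS equations}
Here $B_{-1}=o(1)$. Hence
\[
\tilde A\equiv A+\varphi_1\langle\psi_1,\cdot\rangle=U^{-1}(1-\tilde{\mathsf B})U+o(1)
\]
is invertible, and $A$ is singular exactly when
\begin{equation}
\label{alpha}
\alpha(z)=1-\big\langle\psi_1,\tilde A^{-1}\varphi_1\big\rangle
\end{equation}
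vanishes. The continuous function $\alpha$ converges uniformly to $\Delta$. For large $K$ it therefore has winding number one on $\partial\mathbb D$, and so has a zero in $\mathbb D$.

\subsection{The mKdV equations}
Here the harmonics $n=\pm1$ travel together. Since the data are real and $\omega$ is odd, $\sH$ and $\bH$ have real kernels and $B_{-n}=B_n^*$. (On operators the star still means complex conjugation of the kernel.) Thus $A$ is real, and so is
\[
\tilde A\equiv A+\varphi_1\langle\psi_1,\cdot\rangle+\varphi_1^*\langle\psi_1^*,\cdot\rangle
=1-U^{-1}\tilde{\mathsf B}U-U\tilde{\mathsf B}^*U^{-1}+o(1).
\]
Write $(1-\tilde{\mathsf B})^{-1}=1+\mathsf C$, where $\mathsf C$ is compact and continuous in $z$. By the Riemann-Lebesgue lemma $U^{\pm2}\to0$ weakly, so these operators tend to zero in norm when placed between compact operators. It follows that $\tilde A$ is invertible, with
\[
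\tilde A^{-1}=1+U^{-1}\mathsf CU+U\mathsf C^*U^{-1}+o(1).
\]
Define $\alpha$ by (\ref{alpha}), and let $\beta=-\langle\psi_1,\tilde A^{-1}\varphi_1^*\rangle$. The same weak convergence gives $\alpha\to\Delta$ and $\beta\to0$. Since $A$ differs from the real operator $\tilde A$ by the two rank one terms, it is singular exactly when
\[
\det\begin{pmatrix}\alpha&\beta\\ \beta^*&\alpha^*\end{pmatrix}=|\alpha|^2-|\beta|^2
\]
vanishes. For large $K$ this real continuous function is positive on $\partial\mathbb D$. As before $\alpha$ has a zero in $\mathbb D$, and there the function is nonpositive. So it vanishes somewhere in $\mathbb D$.

For both flows and both signs of $\sigma$ we have found nonnegative data (\ref{data}) whose determinant has a real zero. By (\ref{mass}) their $L^1$ norm is less than $J/(J-2)$, and $J$ is arbitrary. Together with Secs.~\ref{criterion} and \ref{YangLee}, this proves Statement III.

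%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and outlook}
\label{conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For each of the nonlocal equations (\ref{PT})--(\ref{RM}) we have found the largest open ball about the origin of $L^1$ in which all Schwartz data give global solutions. Its radius is $\pi/2$ for the reverse time symmetry, which forces $|q_0|=|r_0|$. It is $1$ for the symmetries that reflect $x$, which allow $q_0$ and $r_0$ to have separated supports. The radius does not depend on the sign of the nonlinearity. The following questions are left open.
\begin{enumerate}
\item {\it Data at the threshold.} When $\|q_0\|_1=m_c$ the coefficient $a$ can vanish on the real axis. We have not decided whether such solutions are always global.
\item {\it Description of the blowup.} Our argument locates singular data within explicit families. It does not single out a member of the family or give its blowup time.
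\item {\it Other nonlocal equations.} The estimate (\ref{twopoint}) holds in any Hilbert space. It is natural to try it on the matrix, discrete and multi-wave equations of \cite{AM17}, which are not treated here.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Construction of the solution}
\label{dressing}
We verify the converse stated at the end of Sec.~\ref{IST}, following the dressing method of Zakharov and Shabat \cite{ZS79}. In situation (A) we have $\rho,\bar\rho\in\mathcal S$. If $D\ne0$ on $\R^2$, then (\ref{RH}) has a unique solution $\mathcal N=(\bar N,N)$, and $\mathcal N-I$ is smooth in $(x,t)$ with values in $L^2$. For rapidly decaying $g$,
\begin{equation}
\label{commute}
kP_\pm g=P_\pm(kg)\mp\frac1{2\pi i}\int_\R g\,dk .
\end{equation}
Iterating this identity gives an expansion $\mathcal N\sim I+\mathcal N_1/k+\mathcal N_2/k^2+\cdots$ with smooth coefficients.

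Let $\mathcal V$ be the space of rows $(\bar n,n)$ such that
\[
\bar n,\ \ n+\bar\rho E^{-1}\bar n\in\C[k]+\mathcal H_-,\qquad n,\ \ \bar n+\rho En\in\C[k]+\mathcal H_+ .
\]
By (\ref{commute}), $\mathcal V$ is closed under multiplication by $k$. Since $D\ne0$, an element of $\mathcal V$ with zero polynomial part vanishes. The rows of $\mathcal N$ lie in $\mathcal V$. Differentiating the defining conditions shows that the rows of $\mathcal N_x-ik\mathcal N\sigma_3$ and $\mathcal N_t-\frac i2\omega\mathcal N\sigma_3$ do too. Comparison of polynomial parts then gives
\[
\mathcal N_x-ik\mathcal N\sigma_3=\mathsf X\mathcal N,\qquad\mathcal N_t-\tfrac i2\omega\mathcal N\sigma_3=\mathsf T\mathcal N .
\]
Here $\mathsf X$ and $\mathsf T$ are the polynomial parts of $-ikR$ and $-\frac i2\omega R$, and $R$ is the formal series $\mathcal N\sigma_3\mathcal N^{-1}$. In particular $\mathsf X=-ik\sigma_3+i[\sigma_3,\mathcal N_1]$ has the form (\ref{Lax}), with $q,r$ given by (\ref{qr}). The identities $R_x=[\mathsf X,R]$ and $R^2=I$ are the AKNS recursion. They determine $R$ in terms of $q$ and $r$, so $\mathsf T$ is the matrix in (\ref{Lax}). Equality of mixed derivatives yields (\ref{NLSsys}) or (\ref{mKdVsys}).

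By (\ref{qr}), the potentials and their derivatives decay rapidly as $x\to+\infty$, locally uniformly in $t$. For the other end, define $M,\bar M$ by (\ref{scat}). By (\ref{RH}), $M-e_1\in\mathcal H_+$ and $\bar M-e_2\in\mathcal H_-$. Inverting (\ref{scat}) gives $\bar N=\bar aM-bE\bar M$ and $N=a\bar M-\bar bE^{-1}M$. Hence
\[
M=e_1+P_+\Big(\frac b{\bar a}E\bar M\Big),\qquad\bar M=e_2+P_-\Big(\frac{\bar b}aE^{-1}M\Big),
\]
and
\[
q=\frac1\pi\int_\R\frac{\bar b}aE^{-1}M_1\,dk,\qquad r=\frac1\pi\int_\R\frac b{\bar a}E\bar M_2\,dk .
\]
In Fourier variables this is a Marchenko system whose kernels are Schwartz functions of $2x-y-u$, with $y,u>0$. It gives the same rapid decay as $x\to-\infty$. Finally, at $t=0$ the Jost functions of $(q_0,r_0)$ solve (\ref{RH}), so the initial condition is satisfied.

\subsection{The limit formula (\ref{limit})}
\label{szego}
Let $E=e^{-4ik^2t}$ and $t\to+\infty$. For $g,h\in\mathcal S$ put $\sH[g]=P_-gEP_+$ and $\bH[h]=P_+hE^{-1}P_-$. Their operator norms are at most $\|g\|_\infty$ and $\|h\|_\infty$, and $\bH[h]$ is the adjoint of $\sH[h^*]$. Completing the square gives
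\[
\Big|\frac1{2\pi}\int_\R gE\,e^{iky}dk\Big|^2=\frac1{16\pi t}\Big|g_t\Big(\frac y{8t}\Big)\Big|^2,
\]
where $g_t$, the convolution of $g$ with $\sqrt{4it/\pi}\,e^{-4itk^2}$, tends to $g$ in $\mathcal S$. Integrating against $|y|$ over each half line, we obtain the Hilbert-Schmidt norms
\begin{equation}
\label{HS}
\frac1t\|P_\mp gEP_\pm\|_{\rm HS}^2\to\frac4\pi\int_{\pm k>0}|k|\,|g|^2dk .
\end{equation}
We claim that for every $n\ge1$,
\begin{equation}
\label{moments}
\frac1t\tr\big(\sH[g]\bH[h]\big)^n\to\frac4\pi\int_0^\infty k\,(gh)^ndk .
\end{equation}
For $n=1$ this is the polarized form of (\ref{HS}).

For general $n$, multiply $h$ by a smooth cutoff that vanishes for $k\le0$ and equals one for $k\ge\delta$. By (\ref{HS}) this changes the two sides of (\ref{moments}) by at most $O(\delta)+o(1)$. We may therefore assume that $h=0$ for $k\le0$. Then $\|P_-hE^{-1}P_+\|_{\rm HS}=o(\sqrt t)$, again by (\ref{HS}). For $g_1\in\mathcal S$, the relation $P_++P_-=1$ gives
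\begin{align*}
\sH[g_1]\bH[h]\sH[g]=\sH[g_1hg]&-(P_-g_1hP_+)\,gEP_+-P_-g_1E\,(P_-hgP_+)\\
&+P_-g_1E\,(P_-hE^{-1}P_+)\,gEP_+ .
\end{align*}
The first two operators in parentheses are Hilbert-Schmidt and independent of $t$, and the third has Hilbert-Schmidt norm $o(\sqrt t)$. By induction,
\[
\big(\sH[g]\bH[h]\big)^{n-1}\sH[g]=\sH[g^nh^{n-1}]+o(\sqrt t)
\]
in that norm. Since $\|\bH[h]\|_{\rm HS}=O(\sqrt t)$, the case $n=1$ now implies (\ref{moments}).

Take $g=\rho$ and $h=\bar\rho$, with $\lambda$ so small that $\|\rho\|_\infty\|\bar\rho\|_\infty\le1/2$. The left side of (\ref{moments}) is then at most $C2^{-n}$ in modulus, uniformly for $t\ge1$. So we may pass to the limit term by term in $\log D=-\sum_{n\ge1}n^{-1}\tr(\sH\bH)^n$, and find
\[
\frac1t\log D\to\frac4\pi\int_0^\infty k\log(1-\rho\bar\rho)\,dk .
\]
This is (\ref{limit}), because $1-\rho\bar\rho=1/(a\bar a)$.

\end{document}
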